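# Tight Prophet Inequalities for Online Resource Allocation with Exogenous Replenishment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online resource allocation in which requests are drawn independently from known distributions and inventory is replenished exogenously. Kang, Liu and Udwani showed that small replenishments cost almost nothing when the initial inventory is large, and asked whether a constant competitive ratio is possible when replenishments are large. We settle this question. Let $d$ be the largest number of resource types used by one action. For non-reusable resources and independent replenishments of any size, the optimal ratio in the large-inventory regime is $\Theta(1/(d\log d))$. For unit consumption and a fixed integer inventory $c\ge1$, it is $d^{-1-1/c}$ up to logarithmic factors. Reusable resources also admit a ratio that depends only on $d$. Under adversarial replenishment, a constant fraction of the optimal total reward is attainable if and only if $d=1$. In that case we obtain the optimal ratio $1/2$ for unit consumption, with no initial inventory required.

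**Keywords:** Online resource allocation, Exogenous replenishment, Prophet inequality, Competitive ratio

## 1 Introduction

A demand forecast is a powerful tool in online resource allocation. With a large fixed inventory and independent requests from known distributions, an online algorithm earns nearly as much as a clairvoyant one [1, 5]. With a single unit of each resource, prophet inequalities still guarantee half of the optimum in matching problems [1, 6].

These results take the supply as known. When supply is uncertain, serving a request today is a bet on tomorrow's deliveries. One delivery can change the value of many later requests, so the opportunities facing the algorithm are correlated even though the requests are independent. This leads to the following question.

*How much of the clairvoyant reward can an online algorithm guarantee when demand is stochastic and replenishments may be arbitrarily large?*

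### 1.1 Previous Work

Kang, Liu and Udwani [11] added exogenous replenishment to the framework of Devanur et al. [5]. Building on Mehta et al. [17] and Feng et al. [7], they gave asymptotically lossless reductions to the fixed-inventory problem. For stochastic arrivals, their reduction needs each replenishment to be much smaller than the initial inventory. They proved that larger replenishments force some loss, and left open whether a constant-factor guarantee exists. The $1/2$ guarantee of Chan and Farias [3] allows arbitrary replenishment. It concerns problems in which a myopic policy performs well, which excludes general request-dependent rewards and bundles.

Other models of uncertain supply include stationary Poisson markets [12, 20], items with random lifetimes [2], and i.i.d. bounded replenishment with regret guarantees [4]. For network revenue management with fixed inventory, Ma et al. [15] obtained a ratio of $1/(d+1)$. Jiang [10] extended it to Markovian demand, but against the best *online* policy. Against a clairvoyant benchmark, arbitrary correlation rules out a constant even for one item [8]. Immorlica, Singla and Waggoner [9] showed that sparse linear correlation is manageable under a cardinality constraint. Our results have a similar message for general packing constraints with random capacities.

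### 1.2 Our Contributions

We answer the question of [11] and determine the dependence on the bundle size $d$. A constant ratio exists for every fixed $d$, whatever the horizon, the number of resources and the replenishment sizes. No constant works for all $d$, however large the initial inventory. Table 1 lists the results.

| Replenishment | Setting | Optimal competitive ratio |
|---|---|---|
| Stochastic | Non-reusable, large inventory | $\Theta(1/(d\log d))$ |
| Stochastic | Non-reusable, unit consumption, fixed integer inventory $c\ge1$ | $\widetilde\Theta(d^{-1-1/c})$ |
| Stochastic | Reusable | At least $2^{-d-2}/(d+1)$ |
| Adversarial | $d=1$, unit consumption, reusable or not | $1/2$ |
| Adversarial | $d\ge2$, any inventory | $0$ |

*Table 1. Results for stochastic arrivals. Section 2.1 gives the precise assumptions.*

*Overview of the analysis technique:* The best fractional online policy solves a multistage linear program (LP), whose dual prices are martingales [21]. The running maxima of these prices are feasible for the clairvoyant dual. They can be arbitrarily expensive, because Doob's maximal inequality fails in $L^1$.

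We repair this by raising each price to a power slightly below one and averaging over a resampling of about a $1/d$ fraction of the replenishments. An action draws on only $d$ replenishments, so feasibility survives up to a constant. We prove that the smoothed prices satisfy an $L^1$ maximal inequality with constant $O(d\log d)$. A probabilistic construction then shows that this loss, including the logarithm, is unavoidable.

### 1.3 Outline

Section 2 gives the model and the theorems. Section 3 describes the algorithms for stochastic replenishment. Section 4 analyzes them and proves the matching impossibility result. Section 5 treats adversarial replenishment, and Section 6 lists open problems.

## 2 A General Model with Unrestricted Replenishment

We use the model of [11] with stochastic arrivals.

**Resources and requests.** Resource $i\in[n]$ has initial inventory $c_i$, and $c=\min_i c_i$. Requests $j\in[m]$ arrive in order. Independently, request $j$ has type $z$ with known probability $p_{jz}$. The set of types is finite.

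**Actions and consumption.** After seeing the type, the algorithm irrevocably selects one action $k$ from a finite set. When request $l\ge j$ arrives, this action occupies a random amount $A_{ijkz}(l)\in\{0,b_{ijkz}(l)\}$ of resource $i$. Here $b_{ijkz}(l)\le1$ is attained with positive probability. The amount is non-increasing in $l$ and has mean $a_{ijkz}(l)$.

The action *uses* $i$ if $b_{ijkz}(j)>0$. Every action uses at most $d$ resources, and a trivial action uses none. An action is implementable if at least $b_{ijkz}(j)$ of each resource $i$ is free. Resources are *non-reusable* if consumption does not depend on $l$. We speak of *unit consumption* if every $b_{ijkz}(l)$ is $0$ or $1$.

**Replenishment.** Just before request $j$ is served, an amount $\zeta_i(j)\ge0$ of resource $i$ arrives. Put $\zeta_i(0)=c_i$ and $S_i(l)=\sum_{j=0}^{l}\zeta_i(j)$.

Under *stochastic* replenishment, the $\zeta_i(j)$ have known distributions and are independent of each other and of the requests. They are bounded, but none of our results depends on the bound. Under *adversarial* replenishment, they are fixed unknown numbers.

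**Rewards and benchmark.** An action earns a non-negative random reward with mean $r_{ijkz}$ for each objective $i\in[n]$. The value of an algorithm is the minimum over $i$ of its expected total reward. The usual *single-objective* case has $r_{ijkz}=r_{jkz}$ for all $i$.

Consumption and rewards have known distributions. They are independent across requests and independent of replenishment. The benchmark OPT knows all types and replenishments in advance, but learns realized consumption and rewards only as an online algorithm does. The competitive ratio is the infimum of $\mathrm{ALG}/\mathrm{OPT}$ over instances.

### 2.1 Main Results

Define $\hat c=\lfloor c\rfloor$ under unit consumption and $\hat c=c-1$ otherwise. The condition $\hat c\ge1$ therefore asks for one or two units of initial inventory.

**Theorem 2.1.** *Suppose that replenishment is stochastic, resources are non-reusable and $\hat c\ge1$. There is an online algorithm with competitive ratio at least*
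$$\frac{(2d)^{-1/\hat c}}{600\,(d+1)\log_2(d+1)}.$$
*For $\hat c\ge\log_2(2d)$ this is $\Omega(1/(d\log d))$. For reusable resources, the bound holds with $\log_2(dm+1)$ in place of $\log_2(d+1)$.*

A second algorithm removes the dependence on the horizon for reusable resources.

**Theorem 2.2.** *Suppose that replenishment is stochastic and $\hat c\ge1$. There is an online algorithm with competitive ratio at least $2^{-d-2}/(d+1)$. For a single objective and fixed $d$, it runs in polynomial time given sampling access to the replenishment distributions.*

Theorem 2.1 is tight up to a constant for large inventory, and up to logarithmic factors for fixed inventory and unit consumption.

**Theorem 2.3.** *The following hold for stochastic replenishment, even with deterministic requests, deterministic non-reusable consumption and a single objective.*

*(a) There is an absolute constant $C$ such that, for every $d\ge2$ and every $c_0$, some instance with $c\ge c_0$ has $\mathrm{ALG}/\mathrm{OPT}\le C/(d\log d)$ for all online algorithms.*

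*(b) For each fixed integer $c\ge1$, there are unit-consumption instances with all initial inventories equal to $c$ on which every online algorithm has ratio $O_c(d^{-1-1/c}\log d)$.*

The last theorem needs no forecast of supply.

**Theorem 2.4.** *Suppose that replenishment is adversarial and there is a single objective. Resources may be reusable.*

*(a) If $d=1$, consumption is unit and all supplies are non-negative integers, a deterministic polynomial-time algorithm is $1/2$-competitive. This is best possible.*

*(b) If $d=1$ and $\hat c\ge1$, a ratio of $1/(32e)$ is achievable for arbitrary consumption.*

*(c) If $d\ge2$, no positive ratio is achievable, for any initial inventory $c$.*

## 3 Algorithms for Stochastic Replenishment

The three lemmas of this section are routine and are proved in Appendix A.1.

### 3.1 Plans and Batches

For a realization $\zeta$, let $\mathcal P(\zeta)$ be the set of $x\ge0$ satisfying
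$$\sum_{j\le l}\sum_{k,z}a_{ijkz}(l)\,x_{jkz}\le S_i(l)\quad\forall i,l,\qquad\qquad \sum_k x_{jkz}\le p_{jz}\quad\forall j,z.$$
A *plan* is a map $\zeta\mapsto x(\zeta)\in\mathcal P(\zeta)$. Its value is $\min_i\sum_{j,k,z}r_{ijkz}\,\mathbb E[x_{jkz}]$. It is *adapted* if each $x_{jkz}$ depends only on the replenishments up to request $j$.

**Lemma 3.1.** *Some plan $x^*$ has value $\mathrm{OPT}$.*

Following [7, 11, 17], we regard each replenishment as a separate resource. A *batch* $\beta=(i,s)$, with $0\le s\le m$, has size $\zeta_\beta=\zeta_i(s)$ and arrives at time $s$. A *column* $f$ consists of a triple $(j_f,k_f,z_f)$ and a set $B_f$. This set contains one batch, available by time $j_f$, for each resource that the action uses. Write $a_{if}(l)$ for the mean consumption of the action.

Let $\mathcal P^+(\zeta)$ be the set of $(x_f)\ge0$ satisfying
$$\sum_{f:\ \beta\in B_f,\ j_f\le l}a_{if}(l)\,x_f\le\zeta_\beta\quad\forall \beta=(i,s),\ l,\qquad\qquad\sum_{f:\ j_f=j,\ z_f=z}x_f\le p_{jz}\quad\forall j,z.\tag{1}$$

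**Lemma 3.2.** *Summing over the columns of each triple $(j,k,z)$ maps $\mathcal P^+(\zeta)$ onto $\mathcal P(\zeta)$. This remains true if batches are subdivided.*

### 3.2 Rounding the Best Adapted Plan

An adapted plan can be implemented by standard attenuated rounding. Let $\gamma=(2d)^{-1/\hat c}/(2e)$. When request $j$ has type $z$, propose action $k$ with probability $\gamma x_{jkz}/p_{jz}$. Select the proposed action if it is implementable, and the trivial action in all other cases.

**Lemma 3.3.** *Let $\hat c\ge1$. Conditional on any $\zeta$, request $j$ has type $z$ and receives action $k$ with probability at least $\gamma x_{jkz}(\zeta)/2$.*

> **Algorithm 1.** Let $\tilde\zeta$ be obtained by rounding each $\zeta_i(j)$, $j\ge1$, down to a multiple of $c/(100m)$. Compute an adapted plan of maximum value for $\tilde\zeta$, and round it as above.

The plan solves a finite LP, which may have exponential size. Theorem 2.1 makes no claim about running time.

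### 3.3 A Sampling Algorithm

Fix a map $\zeta\mapsto x^+(\zeta)\in\mathcal P^+(\zeta)$ of value at least OPT. It exists by Lemmas 3.1 and 3.2. For a single objective, take an optimal solution over (1), which is an LP of polynomial size for fixed $d$.

> **Algorithm 2.** Let $\gamma'=2^{-d-1}/(d+1)$. When request $j$ has type $z$, do the following independently for each column $f$ with $(j_f,z_f)=(j,z)$. Form $\zeta'$ by keeping the observed sizes of the batches in $B_f$ and resampling all other batches. *Activate* $f$ with probability $\gamma' x^+_f(\zeta')/p_{jz}$.
>
> If exactly one column is active and its action is implementable, select that action. Otherwise select the trivial action.

## 4 Analysis under Stochastic Replenishment

### 4.1 Proof of Theorem 2.1

We first prove the maximal inequality. We then apply it to general sparse packing LPs, and finally to (1).

Let $\xi_1,\dots,\xi_N$ be independent variables with finite supports, and let $\varepsilon\in(0,1)$. The *noise operator* [18] is $(Tg)(\xi)=\mathbb E[g(\xi')\mid\xi]$, where $\xi'$ is obtained by resampling each coordinate independently with probability $\varepsilon$.

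**Lemma 4.1.** *Let $\pi(\xi)\ge0$, $M_t=\mathbb E[\pi\mid\xi_1,\dots,\xi_t]$ and $1<q\le3/2$. Then*
$$\mathbb E\max_{0\le t\le N}\big(T(M_t^{1/q})\big)^q\le\frac{4}{\varepsilon(q-1)}\,\mathbb E\pi.$$

*Proof.* Assume $\mathbb E\pi>0$. Put $Y_t=T(M_t^{1/q})$. This depends only on $\xi_1,\dots,\xi_t$, and $Y_0^q=\mathbb E\pi$. Let $\mathbb E_t$ integrate over $\xi_t$ alone.

*Step 1: the fluctuations of $Y$ are summable.* Let $T_{<t}$ apply noise only to the coordinates before $t$. Put $Z_t=T_{<t}(M_t^{1/q})$ and $\mu_t=\mathbb E_tZ_t$. Then
$$Y_t=(1-\varepsilon)Z_t+\varepsilon\mu_t,\qquad \mathbb E_tY_t=\mu_t.$$
Minkowski's inequality gives
$$\mu_t\le(\mathbb E_tZ_t^q)^{1/q}\le T_{<t}\big((\mathbb E_tM_t)^{1/q}\big)=Y_{t-1}.$$
By convexity, $\mathbb E_tY_t^q\le(1-\varepsilon)Y_{t-1}^q+\varepsilon\mu_t^q$. Equivalently,
$$\varepsilon\,(\mathbb E_tY_t^q-\mu_t^q)\le(1-\varepsilon)\,(Y_{t-1}^q-\mathbb E_tY_t^q).$$
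The right side telescopes in expectation, so
$$\sum_{t=1}^N\mathbb E[Y_t^q-\mu_t^q]\le\frac{1-\varepsilon}{\varepsilon}\,\mathbb E\pi.\tag{2}$$

*Step 2: the fluctuations control the maximum.* We use a potential function, in the manner of Burkholder's method [19]. For $s>0$ define
$$U(y,s)=\begin{cases}(1-\frac q2)s^q+\frac q2s^{q-2}y^2,&0\le y\le s,\\ y^q,&y\ge s.\end{cases}$$
As a function of $y$, it is increasing, continuously differentiable and at least $s^q/4$. On both pieces, $\partial_y^2U\le qy^{q-2}$. Hence $y\mapsto y^q/(q-1)-U(y,s)$ is convex.

Let $Y_t^*=\max_{t'\le t}Y_{t'}$, and note that $U(Y_t,Y_t^*)=U(Y_t,Y^*_{t-1})$. Jensen's inequality and $\mu_t\le Y_{t-1}$ give
$$\mathbb E_tU(Y_t,Y^*_t)\le U(\mu_t,Y^*_{t-1})+\frac{\mathbb E_tY_t^q-\mu_t^q}{q-1}\le U(Y_{t-1},Y^*_{t-1})+\frac{\mathbb E_tY_t^q-\mu_t^q}{q-1}.$$
Summing over $t$ and using (2),
$$\tfrac14\,\mathbb E(Y_N^*)^q\le\Big(1+\frac{1-\varepsilon}{\varepsilon(q-1)}\Big)\mathbb E\pi\le\frac{\mathbb E\pi}{\varepsilon(q-1)}.\qquad\square$$

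Now consider a finite packing system
$$x\ge0,\qquad\sum_fa_{\rho f}x_f\le u_\rho\quad\text{for every row }\rho.$$
The coefficients are non-negative and deterministic. Each capacity $u_\rho\ge0$ is a function of one variable $\xi_{s(\rho)}$. Column $f$ involves the variables indexed by $V_f=\{s(\rho):a_{\rho f}>0\}$, and has a deadline $\tau_f\ge\max V_f$. A solution $x(\xi)$ is *adapted* if each $x_f$ depends only on $\xi_1,\dots,\xi_{\tau_f}$.

**Proposition 4.2.** *Let $D,L\ge2$. Suppose that every column has between $1$ and $L$ non-zero entries and satisfies $|V_f|\le D$. For every feasible solution $x^*(\xi)$ there is an adapted feasible solution $x(\xi)$ such that*
$$\mathbb Ex_f\ge\mathbb Ex^*_f/K\quad\text{for all }f,\qquad K=51\,D\log_2L.$$

*Proof.* The vectors $\mathbb Ex$ of adapted feasible solutions form a compact, convex, downward-closed subset of the non-negative orthant. By separation, it suffices to fix $v\ge0$ and prove $\mathbb E[v\cdot x^*]\le K\cdot\mathrm{ON}$. Here ON is the maximum of $\mathbb E[v\cdot x]$ over adapted feasible solutions.

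ON is the value of a finite LP with one constraint for each pair $(\rho,\xi)$. Strong duality provides functions $\pi_\rho(\xi)\ge0$ with $\sum_\rho\mathbb E[u_\rho\pi_\rho]=\mathrm{ON}$ and
$$v_f\le\sum_\rho a_{\rho f}M_{\rho,\tau_f}(\xi)\quad\text{for all }f,\xi,\qquad\text{where }M_{\rho,t}=\mathbb E[\pi_\rho\mid\xi_1,\dots,\xi_t].\tag{3}$$

Set $\varepsilon=1/D$ and $q=1+1/(2\log_2L)$. Let $T^V$ apply noise only to the coordinates outside $V$. Define smoothed prices
$$y_\rho=\max_{t\ge s(\rho)}\Big(T^{\{s(\rho)\}}\big(M_{\rho,t}^{1/q}\big)\Big)^q.$$
Condition on $\xi_{s(\rho)}$, which fixes $u_\rho$, and apply Lemma 4.1 to the other coordinates. Summing over rows gives
$$\sum_\rho\mathbb E[u_\rho y_\rho]\le8D\log_2L\cdot\mathrm{ON}.\tag{4}$$

We next show that $y$ is approximately feasible for the clairvoyant dual. Fix $f$ and $s\in V_f$. The noise in $T^{\{s\}}$ leaves all of $V_f$ untouched with probability at least $(1-1/D)^{D-1}\ge1/e$. Thus $T^{V_f}g\le e\,T^{\{s\}}g$ for every $g\ge0$.

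By (3) and subadditivity, $v_f^{1/q}\le\sum_\rho(a_{\rho f}M_{\rho,\tau_f})^{1/q}$ at every $\xi$. Apply $T^{V_f}$ to both sides, and then use Hölder's inequality:
$$v_f^{1/q}\le e\sum_\rho(a_{\rho f}y_\rho)^{1/q}\le e\,L^{1-1/q}\Big(\sum_\rho a_{\rho f}y_\rho\Big)^{1/q}.$$
Since $L^{q-1}=\sqrt2$, we get $v_f\le\sqrt2\,e^{3/2}\sum_\rho a_{\rho f}y_\rho$. Multiplying by $x_f^*$ and summing over $f$ yields
$$v\cdot x^*\le\sqrt2\,e^{3/2}\sum_\rho u_\rho y_\rho.$$
The claim follows from (4), because $8\sqrt2\,e^{3/2}<51$. $\square$

*Completing the proof of Theorem 2.1.* Rounding $\zeta$ to $\tilde\zeta$ reduces each $S_i(l)$ by at most $c/100\le S_i(l)/100$. Hence $0.99\,\mathbb E[x^*\mid\tilde\zeta]$ is a plan for $\tilde\zeta$ of value $0.99\,\mathrm{OPT}$. Lift it to $\mathcal P^+(\tilde\zeta)$ by Lemma 3.2.

Apply Proposition 4.2 to (1). The variables are a constant, which serves the request rows, followed by the batch sizes in order of arrival. The deadline of column $f$ is the index of the last batch arriving at time $j_f$. We may take $D=d+1$ and $L=dm+1$. For non-reusable resources, the batch rows with $l=m$ imply the others, so $L=d+1$ suffices.

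By Lemma 3.2 again, there is an adapted plan for $\tilde\zeta$ of value at least $0.99\,\mathrm{OPT}/K$. It is also an adapted plan for $\zeta$, since $\mathcal P(\tilde\zeta)\subseteq\mathcal P(\zeta)$. Lemma 3.3 and $4e\cdot51/0.99<600$ give the theorem. $\square$

### 4.2 Proof of Theorem 2.2

For a set $G$ of batches, let $\zeta_G$ denote their sizes. Put $y_f=\mathbb E[x_f^+\mid\zeta_{B_f}]$. By independence,
$$\mathbb E[y_f\mid\zeta_G]=\mathbb E[x_f^+\mid\zeta_{G\cap B_f}].\tag{5}$$

Fix a column $f$ with $(j_f,z_f)=(j,z)$. Let $\mathcal E$ be the event that request $j$ has type $z$ and $f$ is active. Then $\Pr[\mathcal E\mid\zeta]=\gamma'y_f$. This depends only on $\zeta_{B_f}$, so conditional on $\mathcal E$ and $\zeta_{B_f}$ the other batches keep their original distribution. We bound the two ways in which $f$ can fail to be selected.

*Another column is active.* Group the columns $f'$ of $(j,z)$ by the set $B_{f'}\cap B_f$. There are at most $2^d$ groups. By (5) and (1), the sum of $\mathbb E[y_{f'}\mid\zeta_{B_f}]$ over one group is at most $p_{jz}$. Given $\mathcal E$, another column is therefore active with probability at most $\gamma'2^d$.

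*Resource $i$ is short.* Let $G$ consist of $B_f$ and all batches of a resource $i$ used by $f$. If $f'$ belongs to an earlier request and uses $i$, then $G\cap B_{f'}=\{\beta\}\cup B'$. Here $\beta$ is a batch of $i$, and $B'$ is a subset of the at most $d-1$ batches in $B_f$ that belong to other resources.

For fixed $(\beta,B')$, (5) and (1) show that these columns satisfy
$$\sum_{f'}a_{if'}(j)\,\mathbb E[y_{f'}\mid\zeta_G]\le\zeta_\beta.$$
Given $\mathcal E$ and $\zeta_G$, the expected amount of $i$ occupied when request $j$ arrives is thus at most $\gamma'2^{d-1}S_i(j)$.

A shortage requires an occupied amount of at least $\lfloor S_i(j)\rfloor$ under unit consumption, and at least $S_i(j)-1$ otherwise. Since $\hat c\ge1$, this is at least $S_i(j)/2$. By Markov's inequality, a shortage has probability at most $\gamma'2^d$.

The total failure probability is at most $(d+1)\gamma'2^d=1/2$. So each column $f$ is selected with probability at least $\gamma'\,\mathbb E[x_f^+]/2$, which proves the theorem. $\square$

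### 4.3 Proof of Theorem 2.3

We prove part (a) here and part (b) in Appendix A.2. It suffices to treat large $d$, since $C$ absorbs the remaining values.

A *signal* is a resource that receives a single replenishment, equal to $0$ ("off") or to the number of requests $m$ ("on"). Each action that uses a signal consumes one unit of it. A selected action is *regular* if all its signals are on. The number of irregular selections is at most the total initial inventory of the signals, and will be negligible.

The instance has about $d\log d$ phases, each with its own signal. An action can use only about a $1/\log d$ fraction of these signals. We choose its other resources so that cheap martingale prices cover its reward whatever the remaining signals are. This bounds the online reward. The clairvoyant assigns each resource to a short interval of phases, and so earns a comparable amount in every single phase.

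#### 4.3.1 Signals, resources and prices

Set
$$\ell=\ln d,\quad\kappa=1/\ell,\quad N=\lfloor d\ell/50\rfloor,\quad w=\lfloor\sqrt d\rfloor,\quad H=\lceil\log_2(12\ell)\rceil,\quad\delta_h=2^{-h}\ \ (h\in[H]).$$
The state $\xi_t\in\{0,1\}$ of signal $t$ is revealed at the start of phase $t\in[N]$, with $1$ meaning on. The states are i.i.d. with law $P$ given by
$$\frac{P(0)}{P(1)}=e^{-\kappa}\,\frac{1-2\kappa}{1-6\kappa}.$$

For a level $h$ and an input bit $b$, let $W_h(\cdot\mid b)$ be the law of a pair $(\sigma,\mu)$ of independent bits:

- The *guess* $\sigma$ equals $b$ with probability $(1+\delta_h)/2$.
- The *mark* $\mu$ equals $1$ with probability $6\kappa$ if $b=1$, and $2\kappa$ if $b=0$.

Let $\overline W_h$ be the average of $W_h(\cdot\mid0)$ and $W_h(\cdot\mid1)$.

Besides the signals, there is one resource $(h,\theta)$ for each level $h$ and each string $\theta=(\theta_s)_{s\le N}$ of pairs $\theta_s=(\sigma_s,\mu_s)$. Define
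$$Q_h(\theta)=\prod_{s\le N}\overline W_h(\theta_s),\qquad\Lambda_t(\xi)=\prod_{s\le t}\frac1{2P(\xi_s)},\qquad M_{h,\theta}(t,\xi)=\Lambda_t(\xi)\prod_{s\le t}\frac{W_h(\theta_s\mid\xi_s)}{\overline W_h(\theta_s)}.$$
Under $P$, the *price* $M_{h,\theta}(t,\xi)$ is a positive martingale in $t$ with mean $1$.

#### 4.3.2 Actions

Fix a string $\xi\in\{0,1\}^N$ with ones at positions $t_1<t_2<\cdots$, and a phase $t=t_u$. For a resource $(h,\theta)$, consider the walk
$$\Gamma_v=\sum_{i\le v}\Big(\sigma_{t_i}-\frac12-\frac{\delta_h}4\Big),\qquad v\ge0.$$
Call the resource *good* for $(\xi,t)$ if the first maximizer of this walk is within $64/\delta_h^2$ of $u$. The walk does not depend on $t$. Therefore
$$\text{for fixed }\xi,\text{ a level-}h\text{ resource is good for at most }129\cdot4^h\text{ phases.}\tag{6}$$

Generate a random action from $(\xi,t)$ as follows.

1. Form a set $J$ by including each $s\le t$ with $\xi_s=1$ independently with probability $6\kappa$.
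2. For each level $h$, draw $w$ strings $\theta$, independently given $J$. We call them *samples*. The coordinates of a sample are independent given $J$.
   - For $s\le t$, draw $\sigma_s$ as a level-$h$ guess of $\xi_s$. If $\xi_s=1$, set $\mu_s=\mathbf 1[s\in J]$. If $\xi_s=0$, draw $\mu_s$ independently as Bernoulli$(2\kappa)$.
   - For $s>t$, draw $\theta_s$ from $\overline W_h$.
3. The action belongs to phase $t$ and has reward $\Lambda_t(\xi)$. It uses the signals in $J$ and the last $\min(w,u)$ of the signals $t_1,\dots,t_u$. For each good sample $\theta$ of level $h$, it consumes
$$\frac{8^{-h}\Lambda_t(\xi)}{w\,M_{h,\theta}(t,\xi)}\quad\text{of resource }(h,\theta).\tag{7}$$

Averaging over $J$, a level-$h$ sample satisfies
$$\Pr[\text{sample}=\theta]=Q_h(\theta)\,M_{h,\theta}(t,\xi)/\Lambda_t(\xi).\tag{8}$$

Once generated, an action is a fixed object that may be selected under any realization $\xi'$ of the signals. Call $\xi'$ *admissible* if all signals of the action are on. The total price at $(t,\xi')$ of the consumption (7), divided by the reward, is
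$$\mathrm{cov}(\xi')=\sum_{h=1}^H\frac{8^{-h}}w\sum_{\substack{\text{good samples }\theta\\\text{of level }h}}X_{h,\theta},\qquad X_{h,\theta}=\frac{M_{h,\theta}(t,\xi')}{M_{h,\theta}(t,\xi)}.$$
Call the action *valid* if $|J|\le d/2$ and $\mathrm{cov}(\xi')\ge2^{-14}$ for every admissible $\xi'$. A valid action uses at most $d/2+w+Hw\le d$ resources.

**Lemma 4.3.** *For all large $d$ and every $(\xi,t)$ with $\xi_t=1$, the generated action is valid with probability at least $1/2$.*

*Proof.* We have $\mathbb E|J|\le6\kappa N\le0.12d$, so $\Pr[|J|>d/2]\le0.24$. Fix $J$. We show that the coverage condition fails with probability $o(1)$, uniformly in $\xi$, $t$ and $J$.

Let $\xi'$ be admissible, and let $k$ be the number of positions $s\le t$ at which it differs from $\xi$. The ratio $X=X_{h,\theta}$ is a product, over these positions, of a mark factor and a guess factor. All these factors are independent.

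We include the change of $\Lambda_t$ in the mark factor.

- If $\xi_s=1$ and $\xi'_s=0$, admissibility gives $s\notin J$. Thus $\mu_s=0$, and the mark factor is exactly $e^\kappa$.
- If $\xi_s=0$ and $\xi'_s=1$, the mark factor is $e^{-\kappa}\omega^{\mu_s}$, where $\omega=3(1-2\kappa)/(1-6\kappa)\in[3,4]$. Its mean is at least $e^{-\kappa}(1+4\kappa)\ge e^\kappa$. Its second moment is at most $1+30\kappa$ times its squared mean.

The guess factor is the likelihood ratio of $\sigma_s$ under the inputs $\xi'_s$ and $\xi_s$. It has mean $1$ and second moment $(1+3\delta_h^2)/(1-\delta_h^2)\le e^{6\delta_h^2}$. Its logarithm is at least $-3\delta_h$. Hence
$$\mathbb EX\ge e^{\kappa k},\qquad\mathbb EX^2\le(\mathbb EX)^2\exp(6\delta_h^2k+30\kappa k).\tag{9}$$

*Case 1: $k\le\ell^{3/2}$.* We first show that, at every level $h$,
$$\mathbb E[X\cdot\mathbf 1_{\rm good}]\ge\tfrac12\,\mathbb EX.\tag{10}$$
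Goodness depends only on the guesses, which are independent of the mark factors. The left side of (10) therefore equals $\mathbb EX$ times the probability of goodness when the guesses at positions $s\le t$ are drawn with input $\xi'_s$. Work under this law, and write $\delta=\delta_h$.

The increment $\Gamma_{u+i}-\Gamma_u$ has mean $-i\delta/4$. The increment $\Gamma_{u-i}-\Gamma_u$ has mean $-i\delta/4+\delta\nu_i$, where $\nu_i$ counts the positions among $t_{u-i+1},\dots,t_u$ at which $\xi'$ is zero. Admissibility gives $\nu_i=0$ for $i\le w$. For $i>w$ we have $\nu_i\le\ell^{3/2}\le i/8$. In both directions, the mean is thus at most $-i\delta/8$.

If the sample is not good, then in one direction the centered increment $Z_i$ is at least $i\delta/8$ for some $i>64/\delta^2$. By Hoeffding's lemma, $\exp(\delta Z_i/2-i\delta^2/32)$ is a supermartingale starting at $1$. On this event it exceeds $e^2$. Each direction therefore has probability at most $e^{-2}<1/4$, which proves (10).

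Now choose the least $h\ge1$ with $4^{-h}k\le\ell/100$. Then $4^h\le\max(4,400\kappa k)$, and in particular $h\le H$. By (9),
$$\mathbb EX^2\le e^{0.06\ell+30\sqrt\ell}\,(\mathbb EX)^2\le d^{0.1}(\mathbb EX)^2.$$
We use Maurer's inequality [16]. For independent non-negative variables $X_i$ and $\lambda>0$, it states that
$$\Pr\Big[\sum_iX_i\le\sum_i\mathbb EX_i-\lambda\Big]\le\exp\Big(-\frac{\lambda^2}{2\sum_i\mathbb EX_i^2}\Big).$$
Together with (10), it shows that the average of $X\mathbf 1_{\rm good}$ over the $w$ samples of level $h$ is at least $\mathbb EX/4$, except with probability $\exp(-wd^{-0.1}/32)$. In that case, with $x=\kappa k$,
$$\mathrm{cov}(\xi')\ge\tfrac14\max(4,400x)^{-3/2}e^x\ge2^{-14}.$$
The last step uses $e^xx^{-3/2}\ge2.4$ for $x>0$.

Case 1 involves at most $(N+1)^{\ell^{3/2}}=\exp(O(\ell^{5/2}))$ prefixes $(\xi'_1,\dots,\xi'_t)$. The union bound over them is $o(1)$.

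*Case 2: $k>\ell^{3/2}$.* We use level $H$, where $3\delta_H\le\kappa/4$. By (10) with $\xi'=\xi$, each sample is good with probability at least $1/2$. The marks at positions up to $t$ are independent of goodness. Chernoff bounds therefore give both of the following with probability $1-Ne^{-\Omega(\kappa w)}=1-o(1)$:

- At least $w/4$ samples of level $H$ are good.
- Every $s\le t$ with $\xi_s=0$ is marked in at least a $3\kappa/2$ fraction of these good samples.

This event does not depend on $\xi'$. When it holds, average $\ln X$ over the good samples. A change from $1$ to $0$ contributes at least $\kappa-\kappa/4$. A change from $0$ to $1$ contributes at least $-\kappa+\frac32\kappa\ln3-\kappa/4\ge\kappa/4$. By the AM–GM inequality, every $\xi'$ in this case satisfies
$$\mathrm{cov}(\xi')\ge\tfrac14\,8^{-H}e^{\kappa k/4}\ge\tfrac14(24\ell)^{-3}e^{\sqrt\ell/4}\ge1.\qquad\square$$

#### 4.3.3 The instance

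Take all valid actions that can be generated from any pair $(\xi,t)$. There are finitely many. Multiply their rewards and the consumptions (7) by a common $\eta>0$, so that no action consumes more than one unit of any resource.

Each phase has $n_0$ identical requests, which may take any valid action of that phase. Signals have initial inventory $c_0$. Resource $(h,\theta)$ is never replenished and has initial inventory
$$c_{h,\theta}=129\,\eta n_0\,2^{-h}Q_h(\theta).$$
These inventories sum to at most $129\,\eta n_0$, and each exceeds $c_0$ when $n_0$ is large. Below, $O(1)$ refers to $n_0\to\infty$ with everything else fixed.

**Offline solution.** Let $\xi$ be the realization. In each phase $t$ with $\xi_t=1$, select each valid action $\lfloor n_0\alpha\rfloor$ times, where $\alpha$ is its probability of being generated from $(\xi,t)$. All signals of these actions are on.

By (7) and (8), phase $t$ consumes at most $\eta n_08^{-h}Q_h(\theta)$ of resource $(h,\theta)$. It consumes none unless the resource is good for $(\xi,t)$. By (6), the solution is feasible. Since $\mathbb E[\Lambda_t(\xi)\,\mathbf 1_{\xi_t=1}]=1/2$, Lemma 4.3 gives
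$$\mathrm{OPT}\ge\eta n_0N/4-O(1).$$

**Online algorithms.** Irregular selections earn $O(1)$. Let $C_{h,\theta}(t)$ be the amount of $(h,\theta)$ consumed in phase $t$. By validity, regular selections earn at most
$$2^{14}\sum_{h,\theta}\sum_tC_{h,\theta}(t)\,M_{h,\theta}(t,\xi).$$
The decisions in phase $t$ are made before the later signals are drawn. Replacing $M_{h,\theta}(t,\xi)$ by $M_{h,\theta}(N,\xi)$ therefore leaves the expectation unchanged. Since $\sum_tC_{h,\theta}(t)\le c_{h,\theta}$ and prices have mean $1$,
$$\mathrm{ALG}\le2^{14}\cdot129\,\eta n_0+O(1).$$
For large $n_0$, the ratio is at most $130\cdot2^{16}/N=O(1/(d\log d))$. $\square$

## 5 Single-Resource Actions and Adversarial Replenishment

When $d=1$, new supply can only substitute for old supply. We use this to price each unit once, on arrival, according to the surplus it adds to the units that came before it.

The backward recursion follows the fixed-inventory analyses of Samuel-Cahn [23] and Rusmevichientong et al. [22]. Crediting each unit with its increment is in the spirit of greedy welfare maximization [14]. Each of these methods loses a factor of two on its own, but our combination loses that factor only once.

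### 5.1 Pricing Units on Arrival

Assume the setting of Theorem 2.4(a). Number the units $u=1,2,\dots$ in order of arrival. Unit $u$ belongs to resource $i_u$ and is first available to request $s_u$. Let $\lambda_0(j,z)\ge0$ be the largest mean reward of an action that uses no resource.

> **Algorithm 3.** When unit $u$ arrives, compute the following for $j=m,m-1,\dots,s_u$:
> $$g_u(j,z)=\max_{k\text{ using }i_u}\Big\{r_{jkz}-\sum_{l>j}a_{i_ujkz}(l)\,w_u(l)\Big\},$$
> $$\lambda_u(j,z)=\max\{\lambda_{u-1}(j,z),\,g_u(j,z)\},\qquad w_u(j)=\sum_zp_{jz}\big(\lambda_u(j,z)-\lambda_{u-1}(j,z)\big).$$
> An empty maximum is $-\infty$. For $j<s_u$, put $\lambda_u(j,z)=\lambda_{u-1}(j,z)$ and $w_u(j)=0$.
>
> When request $j$ has type $z$, take the largest of $\lambda_0(j,z)$ and the values $g_u(j,z)$ of the free units. Select the corresponding action and unit.

One can read $w_u(l)\ge0$ as the rent for keeping unit $u$ busy at time $l$, and $g_u$ as the surplus after rent.

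### 5.2 Proof of Theorem 2.4

**Part (a).** Fix the replenishment sequence. Put $W_0=\sum_{j,z}p_{jz}\lambda_0(j,z)$ and $W=\sum_{u,l}w_u(l)$. Let $\lambda$ be the final value of $\lambda_u$. By telescoping, $\sum_{j,z}p_{jz}\lambda(j,z)=W_0+W$.

Apply Lemma 3.2 with one batch per unit. A column that uses unit $u$ satisfies
$$r_{jkz}\le\lambda(j,z)+\sum_{l>j}a_{i_ujkz}(l)\,w_u(l).$$
A column that uses no unit satisfies $r_{jkz}\le\lambda(j,z)$. Summing these inequalities against any solution of (1) gives
$$\mathrm{OPT}\le\max_{x\in\mathcal P(\zeta)}r\cdot x\le W_0+2W.\tag{11}$$

The algorithm's expected reward is its expected rent plus its expected surplus. A unit that is busy when request $l$ arrives is held by exactly one earlier request. So the expected rent is $\sum_{u,l}w_u(l)\Pr[u\text{ is busy at }l]$.

Suppose that request $l$ has type $z$ and that the set of free units is $F$. The surplus is at least
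$$\lambda_0(l,z)+\sum_{u\in F}\big(\lambda_u(l,z)-\lambda_{u-1}(l,z)\big).$$
This is clear if all increments in the sum vanish. Otherwise, the last $u\in F$ with a positive increment has $g_u(l,z)=\lambda_u(l,z)$, which is at least the displayed quantity.

The set $F$ is independent of the type of request $l$. The total expected surplus is therefore at least $W_0+\sum_{u,l}w_u(l)\Pr[u\text{ is free at }l]$. Adding the rent gives $\mathrm{ALG}\ge W_0+W$, which is at least half of the bound in (11).

For tightness, take the classical example with one unit and two requests. The first pays $1$. The second pays $1/\epsilon$ with probability $\epsilon$, and $0$ otherwise. Then $\mathrm{ALG}\le1$ and $\mathrm{OPT}=2-\epsilon$.

**Part (b).** Build an auxiliary instance with cumulative supplies $\lfloor S_i(l)\rfloor\ge S_i(l)/2$. Give it the unit consumption $\mathbf 1[U_j\le a_{ijkz}(l)]$, where the $U_j$ are independent and uniform on $[0,1]$. Mean consumption is unchanged.

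The selection probabilities of Algorithm 3 on the auxiliary instance form an adapted plan for the original instance. By (11), this plan has value at least $\frac14\max_{x\in\mathcal P(\zeta)}r\cdot x$. Lemma 3.3 holds for every fixed $\zeta$, and for $d=1$ it retains at least a fraction $1/(8e)$ of this value.

**Part (c).** Resource $0$ has $n_0$ units, and resources $1,\dots,T$ have $c$ units each. All are non-reusable. Phase $t\in[T]$ has $n_0$ requests, each paying $2^t$ for one unit of resource $0$ together with one unit of resource $t$.

Draw $\tau\in[T]$ with $\Pr[\tau\ge t]=2^{1-t}$. Resource $t$ receives $n_0$ units at the start of phase $t$ if and only if $t\le\tau$. Then $\mathbb E\,\mathrm{OPT}\ge n_0\,\mathbb E2^\tau=n_0(T+1)$.

Let $x_t$ be the expected number of requests that an online algorithm serves in phase $t$, given $\tau\ge t$. This number is the same given $\tau=T$, so $\sum_tx_t\le n_0$. The phases after $\tau$ earn at most $c\,2^{T+1}$ in total. Hence $\mathbb E\,\mathrm{ALG}\le2n_0+c\,2^{T+1}$.

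For large $n_0$, some value of $\tau$ gives a ratio of at most $3/(T+1)$. Since $T$ is arbitrary, the claim follows. $\square$

## 6 Conclusion and Open Problems

With stochastic demand, the worst-case cost of unrestricted replenishment is governed by the number of resources that an action needs at once. For non-reusable resources and large inventory, independent replenishment costs a factor $\Theta(d\log d)$. Adversarial replenishment leaves the classical guarantee of $1/2$ intact for matching, and rules out any constant guarantee once actions need two resources.

Three questions remain. First, we do not know whether the ratio of Theorem 2.1 can be achieved in polynomial time. Second, for reusable resources our horizon-independent guarantee is exponentially small in $d$, while the best upper bound we have for large inventory is $O(1/(d\log d))$. Third, for fixed inventory, a factor of order $\log^2d$ separates Theorems 2.1 and 2.3(b).

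## A Appendix

### A.1 Proofs of the Lemmas in Section 3

*Proof of Lemma 3.1.* This is the usual LP bound, as in [11], applied conditionally on $\zeta$. Let $x^*_{jkz}(\zeta)$ be the conditional probability that request $j$ has type $z$ and OPT selects $k$. This event is independent of the consumption and rewards that the action then generates. Taking conditional expectations in the inventory constraints gives $x^*(\zeta)\in\mathcal P(\zeta)$. The expected rewards of the plan equal those of OPT. $\square$

*Proof of Lemma 3.2.* Adding the constraints (1) over the batches of $i$ that have arrived by time $l$ shows that the image lies in $\mathcal P(\zeta)$.

Conversely, take $x\in\mathcal P(\zeta)$ and split the requests in order. At request $j$, let $g_\beta$ be the size of an available batch $\beta$ minus its load at time $j$ from earlier requests. Mean consumption is non-increasing in time, so $g_\beta\ge0$ by induction. Let $G_i$ be the sum of $g_\beta$ over the available batches of $i$. Feasibility of $x$ gives
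$$G_i\ge\sum_{k,z}a_{ijkz}(j)\,x_{jkz}.$$
In particular, if $G_i=0$ then every action using $i$ has $x_{jkz}=0$, and its columns receive zero.

For all other columns $f$ of $(j,k,z)$, set
$$x_f=x_{jkz}\prod_{\beta\in B_f}\frac{g_\beta}{G_{i(\beta)}},$$
where $i(\beta)$ is the resource of $\beta$. These values sum to $x_{jkz}$. The new load on $\beta$ at time $j$ is at most $g_\beta$, which completes the induction. $\square$

*Proof of Lemma 3.3.* Condition on $\zeta$. The proposals are then independent across requests. Let $X$ be the amount of resource $i$ that would be occupied at time $j$ if all earlier proposals were implemented. It is a sum of independent $[0,1]$ variables with mean at most $\gamma S_i(j)$.

Let $\hat S=\lfloor S_i(j)\rfloor$ under unit consumption, and $\hat S=S_i(j)-1$ otherwise. Then $\hat S\ge\hat c$ and $\hat S\ge S_i(j)/2$. Resource $i$ can block the proposal for request $j$ only if $X\ge\hat S$. By the Chernoff bound,
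$$\Pr[X\ge\hat S]\le\big(e\,\mathbb EX/\hat S\big)^{\hat S}\le(2e\gamma)^{\hat c}=\frac1{2d}.$$
This event is independent of the proposal for request $j$. A union bound over the at most $d$ resources of the action completes the proof. $\square$

### A.2 Proof of Theorem 2.3(b)

The construction combines conflicts between groups, as in [13], with options whose consequences are revealed later, as in [24]. Signals and regular selections are as in Section 4.3. Each signal is on with probability $1/2$, and every resource has initial inventory $c$.

For large $d$ and a small constant $\eta=\eta(c)>0$, put
$$T=\lfloor d/4\rfloor,\qquad R=\lfloor\eta\,d^{1/c}/\ln d\rfloor,\qquad G=\lceil\log_2(2R)\rceil.$$

There are $T$ stages with $R$ rounds each. Stage $k$ begins by revealing *stage signal* $k$. In round $t$, one request arrives. Afterwards, on a dummy request, the *option signals* $(k,t,o)$ for $o\in[G]$ are revealed.

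An action in round $t$ of stage $k$ is a string $(o_1,\dots,o_t)\in[G]^t$ and pays $2^k$. It uses stage signals $1,\dots,k$ and the option signals $(k,s,o_s)$ for $s<t$. It also uses resources of two further kinds.

*Within a stage.* There is a resource $(X,t')$ for each set $X$ of $c$ pairs $(s,o)$ with distinct rounds $s$, and each round $t'$ later than all of them. It is used by:

- every round-$s$ action with $(s,o_s)\in X$;
- every round-$t'$ action with $o_s\ne o$ for all $(s,o)\in X$.

An action uses at most $2(RG)^c$ of these resources.

*Across stages.* Draw $\lceil(c+2)R^{c+1}\ln(TR)\rceil$ uniformly random maps $\phi:[T]\to[R]$. By union and Chernoff bounds, the following both hold with positive probability:

- Any $c+1$ stage–round pairs with distinct stages lie on the graph of some $\phi$.
- Each pair lies on $O_c(R^c\ln d)$ graphs.

Fix such a family. Each $\phi$ is a resource, used by all actions in round $\phi(k)$ of stage $k$, for every $k$.

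For small $\eta$, every action uses at most $d$ resources in total. The instance consists of $n_0$ copies of this construction. They share the signals and run in parallel, so that all copies complete a round before its option signals are revealed. As $n_0\to\infty$, irregular selections contribute $o(1)$ per copy. We now compare the regular rewards in one copy.

**Offline solution.** Let $k$ be the length of the initial run of stage signals that are on. Each $k\in[T]$ has probability at least $2^{-k-1}$. Independently, with probability at least $1-R2^{-G}\ge1/2$, every round $s$ of stage $k$ has an option $o_s$ whose signal is on.

In that case select $(o_1,\dots,o_t)$ in each round $t$ of stage $k$. Each $\phi$ is used at most once. A resource $(X,t')$ is used at most $c$ times, because if the round-$t'$ action uses it then no earlier action does. The expected reward is at least $TR/4$.

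**Online algorithms.** Call a regular selection in round $t$ of stage $k$ *wrong* if signal $(k,t,o_t)$ turns out to be off. Given the past, this has probability $1/2$.

Suppose that $c$ wrong selections have been made in a stage, and let $X$ be the set of their pairs $(t,o_t)$. A regular selection in a later round $t'$ of that stage would need the resource $(X,t')$, which is exhausted. So a stage has at most $c$ wrong selections.

Let $\alpha_k$ be the probability of at least one regular selection in stage $k$, given that stage signals $1,\dots,k$ are on. Under this conditioning, the expected number of regular selections in stage $k$ is twice the expected number of wrong ones, so it is at most $2c\,\alpha_k$.

The value $\alpha_k$ is unchanged if we condition on all stage signals being on. The resources $\phi$ permit selections in at most $c$ stages, so $\sum_k\alpha_k\le c$. The expected regular reward is therefore at most
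$$\sum_k2^{-k}\cdot2^k\cdot2c\,\alpha_k\le2c^2.$$
For large $n_0$, the competitive ratio is at most $9c^2/(TR)=O_c(d^{-1-1/c}\log d)$. $\square$
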